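# Lipschitz retractions of finite subset spaces: linear in $k$, subpolynomial in $n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every normed space $X$ and $1\le k<n$ we construct a retraction $X(n)\to X(k)$ with Lipschitz constant at most $Ck+\exp(C(\log\log n)^2)$, where $C$ is absolute. The best previous general bound was $6n-8$. The new bound has the optimal order in every nonzero normed space once $k\ge\exp(C(\log\log n)^2)$. We also give an explicit $(2n-1)$-Lipschitz retraction $X(n)\to X(n-1)$.

## 1. Introduction

Let $X$ be a real normed space with metric $d$. Let $X(n)$ be the space of its nonempty subsets with at most $n$ points, with the Hausdorff metric $d_H$. For $k<n$, let $\lambda_{n,k}(X)$ be the infimum of the Lipschitz constants of retractions $X(n)\to X(k)$.

**Previous results.**

- Lipschitz retractions $X(n)\to X(n-1)$ were constructed by Kovalev [K1] for Hilbert spaces and by Bačák and Kovalev [BK] for Hadamard spaces.
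- For general normed spaces, Akofor [A] constructed Lipschitz retractions onto $X(1)$ and $X(2)$. He also constructed retractions onto $X(n-1)$ that are Hölder on bounded sets.
- Akofor and Kovalev [AK] proved $\lambda_{n,n-1}(X)\ge n-3$ for $X\neq\{0\}$. Restricting a retraction to $X(k+1)$ gives $\lambda_{n,k}(X)\ge k-2$.
- In 2026 Kovalev [K2, Theorem 1.1] settled the existence problem, with the bound $\lambda_{n,k}(X)\le 6n-8$.

The last two bounds match in order only when $k$ is proportional to $n$. Our main result shows that the linear growth comes from $k$ alone.

**Theorem 1.** There is an absolute constant $C$ with the following property. For every normed space $X$ and $1\le k<n$ there is a retraction $\mathcal R:X(n)\to X(k)$ with $\mathcal R(A)\subset\operatorname{conv}A$ and
$$\operatorname{Lip}(\mathcal R)\le Ck+\exp\big(C(\log\log n)^2\big).$$

Thus $\lambda_{n,k}(X)$ is comparable to $k$, uniformly over nonzero $X$, whenever $\exp(C(\log\log n)^2)\le k<n$. This includes $k\ge n^{\alpha}$ for any fixed $\alpha>0$ and large $n$. For fixed $k$, the upper bound drops from $O(n)$ to $n^{o(1)}$.

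We do not know whether the second term is optimal, but it cannot be replaced by a constant. Otherwise the case $k=1$ would give, in the limit $n\to\infty$, selectors for compact convex subsets of Euclidean $\mathbb R^m$ with Lipschitz constants independent of $m$. Such selectors do not exist (see [PY]).

As a complement, a short independent argument gives an explicit constant in the consecutive case. The first version of [K2] obtained this constant for $\ell_\infty(\Gamma)$.

**Theorem 2.** For every normed space $X$ and $n\ge2$ there is a $(2n-1)$-Lipschitz retraction $\mathcal R:X(n)\to X(n-1)$ with $\mathcal R(A)\subset\operatorname{conv}A$.

As in [K2], the bounds pass to barycentric spaces. The convex hull of a metric space $M$ in its Arens–Eells space is the space of finitely supported probability measures on $M$ with the metric $W_1$. So if $M$ has a $K$-Lipschitz barycenter map, both Lipschitz bounds hold for $M$ with an extra factor $K$.

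**Method.** We assign weights to the points of a finite set so that they vary in a Lipschitz way, even when points merge. Hall's theorem gives weights with a small additive error (§3). A Markov chain makes them stable at all scales (§4). A Newton-type correction replaces the error $\delta$ by $\delta^{5/4}$ at a polylogarithmic cost (§5). After $O(\log\log n)$ corrections the error can be removed entirely (§6). The retraction is built from the weights in §7, and Theorem 2 is proved in §8.

Several ingredients are borrowed. The matching argument comes from the classical construction of Haar measure by nets (see [MS, Chapter 1]). The envelope in §2 is McShane's formula. Averaging over random partitions is standard in Lipschitz extension [LN]. Single-linkage clusters, exponential averaging and convex clustering [H] were applied to this problem in [K2].

## 2. Weightings

In §§2–7, $n$ exceeds a large absolute constant. Smaller $n$ follow by restriction. Put
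$$\ell=\log n,\qquad b=\ell^4,\qquad r_j=b^{-j},\qquad \beta=e^{-\ell^2}.$$
The letter $C$ denotes absolute constants, and **$U\lesssim V$ means $U\le \ell^CV$**. When two sets $A,B\in X(n)$ are compared, $\varepsilon=d_H(A,B)$. We write $m(\phi)=\int\phi\,dm$ and $\|\phi\|_A=\max_A\phi$.

Let $\mathcal C_s$ be the cone of positive functions on $X$ whose logarithm is $1/s$-Lipschitz. Such a function on a subset of $X$ extends to $X$. For $\phi\in\mathcal C_1$ and $x,y\in A$ we have $|\phi(x)-\phi(y)|\le d(x,y)\|\phi\|_A$.

For nonzero finitely supported positive measures, set
$$\Delta_s(m,m')=\sup_{\phi\in\mathcal C_s}\left|\log\frac{m(\phi)}{m'(\phi)}\right|.$$
Writing $2H=(W+H)-(W-H)$ gives
$$\Delta_s(m,m')\le\eta\le1,\quad W\pm H\in\mathcal C_s\quad\Longrightarrow\quad |m(H)-m'(H)|\le2\eta\, m(W).\tag{2.1}$$

A **$(\delta,L,N)$-weighting** assigns to each $A\in X(n)$ a positive measure $m_A$ on $A$ such that
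$$N^{-1}\|\phi\|_A\le m_A(\phi)\le N\|\phi\|_A\qquad(\phi\in\mathcal C_1),\tag{W1}$$
$$\Delta_1(m_A,m_B)\le\delta+L\varepsilon.\tag{W2}$$
For any family of measures $m_A$, let $m_A^t$ be the image of $m_{A/t}$ under $x\mapsto tx$. For a weighting, $m^t$ satisfies (W1) on $\mathcal C_t$, and $\Delta_t(m^t_A,m^t_B)\le\delta+L\varepsilon/t$.

**Theorem 3.** There is a $(0,\sigma,n^3)$-weighting with $1\le\sigma\le\exp(C(\log\ell)^2)$.

We use two elementary tools.

**Motions.** A *motion* is a family $A(t)=\{x_1(t),\dots,x_p(t)\}$ on a compact interval, where $p\le n$ and the $x_i$ are affine with speed at most $1$. It is *regular* if the $x_i(t)$ are distinct at all times.

Following [A, §6], any $A,B$ are joined by two consecutive motions, each of duration $\varepsilon$. Indeed, take a minimal relation between $A$ and $B$ that has full projections and consists of pairs at distance at most $\varepsilon$. It is a disjoint union of stars. Move the points of $A$, and likewise those of $B$, to the centers of their stars.

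Two distinct affine trajectories meet at most once. We obtain the following facts.

- **(M1)** A continuous function on $X(n)$ that is $K$-Lipschitz along regular motions is $2K$-Lipschitz.
- **(M2)** Suppose $\alpha\le1$ and $|F(A)-F(B)|\le\alpha+M\varepsilon$ whenever $M\varepsilon\le1$. Then $|F(A)-F(B)|\le\alpha+6M\varepsilon$ always. To see this, cut the path into $\lceil2M\varepsilon\rceil$ pieces.

**Envelopes.** Let $v_A:\mathcal C_s\to(0,\infty)$ be monotone, positively homogeneous functionals with $|\log(v_A/v_B)|\le\alpha+M\varepsilon$. Their *envelope* is
$$u_A(g)=\sup_{B\in X(n)}e^{-Md_H(A,B)}v_B(g).$$
It is monotone and positively homogeneous, and
$$v_A\le u_A\le e^\alpha v_A,\qquad|\log(u_A/u_B)|\le M\varepsilon.\tag{2.2}$$
The envelope has no additive error, but it is not linear in $g$. Sections 5 and 6 restore linearity.

## 3. A first weighting

**Proposition 4.** For $0<\delta\le1/2$ there is a $(\delta,7\ell/\delta,n)$-weighting.

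*Proof.* Call a set $r$-separated if all distances between its points exceed $r$. Let $P_{A,r}$ be an $r$-separated subset of $A$ of maximum cardinality, chosen piecewise constant in $r$. Let $p_{A,r}$ be its counting measure.

Every $r$-separated $Q\subset A$ injects into $P_{A,r}$ with displacement at most $r$. Otherwise, by Hall's theorem, some $Q'\subset Q$ has fewer than $|Q'|$ points of $P_{A,r}$ within distance $r$. Replacing those points by $Q'$ would give a larger $r$-separated set.

Moving $P_{B,r+2\varepsilon}$ into $A$ by at most $\varepsilon$ and applying this fact gives
$$p_{B,r+2\varepsilon}(\phi)\le e^{r+\varepsilon}p_{A,r}(\phi)\qquad(\phi\in\mathcal C_1).$$

Put $\gamma=\ell/\delta$ and $m_A=n^{-1}\int_0^\delta\gamma e^{\gamma r}p_{A,r}\,dr$. Every point of $A$ is within $r$ of $P_{A,r}$, so $\frac12\|\phi\|_A\le m_A(\phi)\le n\|\phi\|_A$. Split the integral for $m_B$ at $r=2\varepsilon$. With $z=e^{2\gamma\varepsilon}$,
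$$\frac{m_B(\phi)}{m_A(\phi)}\le2e^\varepsilon(z-1)+e^{\delta+\varepsilon}z\le e^{\delta+\varepsilon}(3z-2)\le e^{\delta+\varepsilon}z^3\le e^{\delta+7\gamma\varepsilon}.\qquad\blacksquare$$

## 4. Stability at all scales

In this section and the next, $m$ is a $(\delta,L,N)$-weighting with
$$e^{-\ell^3}\le\delta\le e^{-(\log\ell)^2},\qquad L\ge1,\qquad N\le n^2.\tag{H}$$
Thus $\log(1/\delta)\lesssim1$, and any fixed positive power of $\delta$ is smaller than any fixed power of $1/\ell$.

Call $j\ge1$ *active* for $x\in A$ if $r_{j+1}<d(x,y)\le r_j$ for some $y\in A$. Let $a(x)\le n$ be the number of active indices.

**Proposition 5.** There are positive measures $\mu_A$ on $A$ with the following properties.

(a) They satisfy (W1) with $2N$ in place of $N$.

(b) $\Delta_s(\mu_A,\mu_B)\lesssim\delta+L\varepsilon/s$ for $\delta\le s\le1$.

(c) If $\delta=\beta^2$, then $v_A(\phi)=\mu_A(\phi)+\beta\|\phi\|_A$ satisfies
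$$|\log(v_A(\phi)/v_B(\phi))|\lesssim n^4\beta+L\varepsilon/s\qquad(0<s\le1,\ \phi\in\mathcal C_s).$$

(d) $\mu_A(a\phi)\lesssim\mu_A(\phi)$ for $\phi\in\mathcal C_1$.

*Proof.* For $j\ge1$, define a Markov kernel $K_j^A$ from $X$ to $A$ as follows. Given $x$, choose $\rho\in\{0,2r_j\}$ by a fair coin and put $h(y)=|d(x,y)-\rho|$. Then sample $y$ with probability proportional to
$$e^{-h(y)/(2r_{j+4})}\,m_A^{r_{j+6}}(dy).$$
Directly from the definition,
$$K_j^A(x,\cdot)\le e^{d(x,x')/r_{j+4}}K_j^A(x',\cdot).\tag{4.1}$$
By (W1), for either value of $\rho$,
$$\mathbb P\big(h(y)\ge\min\nolimits_Ah+r\big)\le N^2e^{-r/(2r_{j+4})}.\tag{4.2}$$
If $d(x,A)\le r_j$, then $\min_Ah\le2r_j$, and hence
$$K_j^A(x,\{y:d(x,y)\ge r\})\le e^{-br/r_j}\qquad(r\ge10r_j).\tag{4.3}$$

Call step $j$ *long* if its length is at least $10r_j$. For a chain in $A$, summing (4.3) over pairs of points and over $j$ bounds the expected number of long steps by $2n^2e^{-10b}$. For large $j$ every nonzero step is long. So the chain is eventually constant, and $Q_j^A=K_j^AK_{j+1}^A\cdots$ is well defined.

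Suppose $d(x,A)\le r_j\le s$. By (4.3), the mean of $e^{d(x,y)/r_j}$ under $K_j^A(x,\cdot)$ is at most $e^{11}$. Jensen's inequality and the Markov property give
$$\int e^{d(x,z)/s}Q_j^A(x,dz)\le e^{22r_j/s}.$$
Therefore, for $\phi\in\mathcal C_s$,
$$\left|\log\frac{Q_j^A\phi(x)}{\phi(x)}\right|\le\frac{22r_j}s,\qquad\int|\phi(z)-\phi(x)|\,Q_j^A(x,dz)\le\frac{Cr_j}s\phi(x).\tag{4.4}$$
Define $\mu_A=m_A^{r_6}Q_1^A$. Then (a) follows from (4.4).

*Proof of (d).* Let $(Z_i)$ be the chain, started anywhere in $A$, and let $j$ be active for $x$. We claim that, whatever $Z_{j-1}$ is, $d(Z_{j+2},x)>r_{j+2}$ with conditional probability at least $1/64$.

By (4.2), with probability at least $1/4$, step $i$ uses a prescribed $\rho$ and has $h<\min_Ah+r_{i+3}$. There are two cases.

- If $d(Z_{j-1},x)\ge2r_{j+2}$, three such steps with $\rho=0$ suffice.
- Otherwise some point of $A$ is at distance between $r_{j+1}/2$ and $2r_j$ from $Z_{j-1}$. One such step with $\rho=2r_j$ then has length at least $r_{j+1}/3$. Follow it by two such steps with $\rho=0$.

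This proves the claim. A path that has no long step and ends at $x$ satisfies $d(Z_{j+2},x)\le20r_{j+3}<r_{j+2}$ for every $j$. Using active indices at least $3$ apart, we get
$$\mathbb P(Z_\infty=x)\le(63/64)^{a(x)/3}+2n^2e^{-10b}.$$
Hence $\mu_A\{a>\ell^2\}\le n^{-4}$. With $a\le n$ and (a), this proves (d).

*Proof of (b).* Fix $0<s\le 1$ and $\phi\in\mathcal C_s$. By (M2) we may assume $0<\xi\le r_7$, where $\xi=L\varepsilon/s$. Let $J\ge1$ be the largest index with $L\varepsilon\le r_{J+6}$. Then $\varepsilon\le r_J\le b^7L\varepsilon\le s$. For $0\le j\le J$ put $\eta_j=\delta+L\varepsilon/r_{j+6}\le2$.

We replace $A$ by $B$ one kernel at a time. Let
$$\mu^{(j)}=m_B^{r_6}K_1^B\cdots K_{j-1}^BQ_j^A\qquad(1\le j\le J).$$
By (4.1) and (W2), $|\log(\mu^{(1)}(\phi)/\mu_A(\phi))|\le\eta_0$. By (4.4), $|\log(\mu^{(J)}(\phi)/\mu_B(\phi))|\le44r_J/s\lesssim\xi$.

Let $Q_j'=K_j^BQ_{j+1}^A$. By (4.1), each function $Q_{j+1}^A(\cdot,\{z\})$ is zero or belongs to $\mathcal C_{r_{j+5}}$. Apply (W2) to the numerator and denominator defining $K_j$. This gives, as kernels,
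$$e^{-2\eta_j}Q_j^A\le Q_j'\le e^{2\eta_j}Q_j^A.$$
Both are probability kernels. When $r_j\le s$ we may therefore subtract $\phi(x)$ from $\phi$ and use (4.4). Consequently
$$\left|\log\frac{\mu^{(j+1)}(\phi)}{\mu^{(j)}(\phi)}\right|\le C\eta_j\min(1,r_j/s).\tag{4.5}$$

At most $\log(1/\xi)$ indices $j<J$ have $r_j\le s$. Their total contribution is $\lesssim\delta+\xi\log(1/\xi)$. This is $\lesssim\delta+\xi$, because $\xi\log(1/\xi)\le(\xi+\delta)\log(1/\delta)$.

For the indices with $r_j>s$, the terms $L\varepsilon/r_{j+6}$ sum to $\lesssim\xi$. There remains $C\delta$ for each such index. If $s\ge\delta$, their number is $\lesssim1$. This proves (b).

*Proof of (c).* Follow the same steps with $\mu^{(j)}(\phi)+\beta\|\phi\|_A$. Adding the same positive number to two quantities does not increase their logarithmic distance. Replacing $\|\phi\|_A$ by $\|\phi\|_B$ at the end costs at most $\varepsilon/s$. Only the indices with $r_j>s$ need a new argument.

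Call $j$ *busy* if some distance in $A\cup B$ lies in $[\delta r_j,r_j/\delta]$. There are $\lesssim n^2$ busy indices, and for them we use (4.5).

If $j$ is not busy and $x\in B$, compare both $Q_j'(x,\cdot)$ and $Q_j^A(x,\cdot)$ with $Q_{j+1}^A(x,\cdot)$. Use (4.1) for steps shorter than $\delta r_j$ and (4.3) for steps longer than $r_j/\delta$. This gives
$$\|Q_j'(x,\cdot)-Q_j^A(x,\cdot)\|_1\lesssim\sum_{y\ne z\in A\cup B}\min\left(\frac{d(y,z)}{r_j},\frac{r_j}{d(y,z)}\right).$$
The right side sums to at most $Cn^2\delta$ over the indices that are not busy. These indices therefore change the logarithm by a total of $\lesssim Nn^2\delta/\beta\le n^4\beta$. $\blacksquare$

## 5. The correction step

**Proposition 6.** Under (H), there is a $(\delta^{5/4},\ell^CL,4N)$-weighting.

*Proof.* Take $\mu$ from Proposition 5. Choose $J$ with $\tau:=r_J\in(\sqrt\delta/b,\sqrt\delta]$, so $J\lesssim1$. For $1\le j\le J$ put $\nu_{j,A}=\mu_A^{r_j}$. Then
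$$\Delta_s(\nu_{j,A},\nu_{j,B})\lesssim\delta+L\varepsilon/s\qquad(\delta\le s\le r_j).\tag{5.1}$$
Let $Z_{j,A}(x)$ be the envelope of $\nu_{j,A}$ on $\mathcal C_{r_j}$, evaluated at $e^{-d(x,\cdot)/r_j}$. By monotonicity and homogeneity, $Z_{j,A}\in\mathcal C_{r_j}$. Set
$$\psi^A_{j,y}(x)=e^{-d(x,y)/r_j}/Z_{j,A}(x).$$

Let $\phi\in\mathcal C_1$. For $j\ge2$ and $\mathbf y=(y,y')\in X^2$, define
$$g^A_{j,\mathbf y}=\psi^A_{j-1,y}\,\psi^A_{j,y'},\qquad\omega_{j,A}=\nu_{j-1,A}\otimes\nu_{j,A},$$
$$c_j(\mathbf y)=\phi(y')-\phi(y),\qquad w_j(\mathbf y)=|c_j(\mathbf y)|+r_j(\phi(y)+\phi(y')).$$
For $j=1$ use one variable $\mathbf y=y'$, with $g^A_{1,\mathbf y}=\psi^A_{1,y'}$, $\omega_{1,A}=\nu_{1,A}$ and $c_1=w_1=\phi(y')$.

Each $g^A_{j,\mathbf y}$ belongs to $\mathcal C_{r_j/4}$. Let $u_{j,A}$ be the envelope of $\mu_A$ on this cone. By (2.2), with $\delta'=\ell^C\delta$,
$$e_{j,A}(\mathbf y):=u_{j,A}(g^A_{j,\mathbf y})-\mu_A(g^A_{j,\mathbf y})\in[0,\ \delta'\mu_A(g^A_{j,\mathbf y})].$$
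Define
$$\tilde m_A(\phi)=\mu_A(\phi)+\sum_{j=1}^J\int c_je_{j,A}\,d\omega_{j,A},\qquad T_A(\phi)=\sum_{j=2}^J\int\phi(y)\,\mu_A(g^A_{j,\mathbf y})\,d\omega_{j,A}.$$
Both formulas are linear in $\phi|_A$. Put $m_A'=\tilde m_A+\delta'T_A$. The term $\delta'T_A$ dominates the negative terms of $\tilde m_A$, so $m_A'$ is a positive measure and $m_A'\ge\mu_A$.

*Basic estimates.* Suppose $L\varepsilon\le\delta$. Let $D\in\{A,B\}$ and $x\in A\cup B$. By (5.1) and (2.2), the measure $\psi^A_{j,y}(x)\,\nu_{j,D}(dy)$ has a total mass $z_j(x)$ satisfying
$$|z_j(x)-1|\lesssim\delta/r_j.\tag{5.2}$$
Normalize this measure. By Proposition 5(a), the mean of $e^{d(x,y)/r_j}$ is at most $n^5$. By Jensen's inequality, the mean of $e^{d(x,y)}$ is at most $e^{5\ell r_j}$. Hence the mean of $|\phi(y)-\phi(x)|$ is $\lesssim r_j\phi(x)$. Since $b\lesssim 1$, it follows that
$$\int w_j(\mathbf y)\,g^A_{j,\mathbf y}(x)\,d\omega_{j,D}(\mathbf y)\lesssim r_j\phi(x)\qquad(1\le j\le J).\tag{5.3}$$

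Taking $B=A$ gives $T_A(\phi)\lesssim\mu_A(\phi)$ and
$$\mu_A(\phi)\le m_A'(\phi)\le(1+\ell^C\delta)\mu_A(\phi).$$
This proves (W1) with $4N$. By Proposition 5(b), it also proves (W2) when $L\varepsilon\ge\delta$.

From now on assume $L\varepsilon\le\delta$, and put $\eta=\delta+L\varepsilon/\tau\lesssim\sqrt\delta$. We will show that
$$|m_A'(\phi)-m_B'(\phi)|\lesssim\tau\eta\,\mu_A(\phi).\tag{5.4}$$
This suffices, because $\tau\eta\le\delta^{3/2}+L\varepsilon$ and $\ell^C\delta^{3/2}\le\delta^{5/4}$.

*Step 1: reduction to two terms.* By (2.2), $|\log(g^A_{j,\mathbf y}/g^B_{j,\mathbf y})|\lesssim L\varepsilon/r_j$ on all of $X$. The integrands defining $T_A$ belong to $\mathcal C_{\tau/2}$ in each variable. So Proposition 5(b) and (5.1) give $|\log(T_A(\phi)/T_B(\phi))|\lesssim\eta$. As $\delta'\le\tau$, the term $\delta'T$ satisfies the bound in (5.4).

In the formula for $\tilde m_B(\phi)$, replace $u_{j,B}$ by $u_{j,A}$ and $g^B$ by $g^A$. This changes $e_{j,B}$ by $\lesssim(L\varepsilon/r_j)\mu_A(g^A_{j,\mathbf y})$. By (5.3), the total change is $\lesssim L\varepsilon\,\mu_A(\phi)$. Up to this error,
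$$\tilde m_A(\phi)-\tilde m_B(\phi)=(\mu_A-\mu_B)(\phi-P)+\sum_{j=1}^J(\omega_{j,A}-\omega_{j,B})(c_je_{j,A}),\tag{5.5}$$
where
$$P(x)=\sum_{j=1}^J\int c_j(\mathbf y)\,g^A_{j,\mathbf y}(x)\,d\omega_{j,B}(\mathbf y).$$

*Step 2: the first term of (5.5).* Take $D=B$ in the basic estimates. Let $\phi_j(x)$ be the mean of $\phi$ under the normalized measure considered there. On $A\cup B$ we have $|\phi_j-\phi|\lesssim r_j\phi$ and
$$P=z_1\phi_1+\sum_{j=2}^Jz_{j-1}z_j(\phi_j-\phi_{j-1}).$$
By (5.2) and telescoping, $|P-\phi_J|\lesssim\delta\phi$.

If $d(x,x')\le\tau$, then $|g^A_{j,\mathbf y}(x')-g^A_{j,\mathbf y}(x)|\le Cr_j^{-1}d(x,x')\,g^A_{j,\mathbf y}(x)$. Combine this with (5.3). For some $\kappa=\ell^C$, the function $F=\phi-P$ then satisfies, on $A\cup B$,
$$|F|\le\kappa\tau\phi,\qquad|F(x')-F(x)|\le\kappa\,d(x,x')\phi(x)\quad\text{if }d(x,x')\le\tau.$$
Hence $\log(2\kappa\tau\phi\pm F)$ is $2/\tau$-Lipschitz on $A\cup B$. For distances greater than $\tau$, this follows from the first inequality alone. By (2.1) and Proposition 5(b), $|(\mu_A-\mu_B)(F)|\lesssim\tau\eta\,\mu_A(\phi)$.

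*Step 3: the sum in (5.5).* Fix $j$ and consider the following functions of $\mathbf y$:
$$H=c_je_{j,A},\qquad W=(\tau/r_j)\,w_j\,\mu_A(g^A_{j,\mathbf y}).$$
Since $\delta'\le\tau/2$, we have $|H|\le W/2$.

In each variable, $\mu_A(g^A_{j,\mathbf y})$ and $u_{j,A}(g^A_{j,\mathbf y})$ belong to $\mathcal C_{r_j}$, by monotonicity and homogeneity. The pointwise Lipschitz constants of $c_j$ and $w_j$ are at most $w_j/r_j$ and $2w_j/r_j$, respectively. By the product rule, those of $H$ and $W$ are at most $3W/\tau$. Thus $W\pm H\in\mathcal C_{\tau/12}$ in each variable.

Apply (5.1) to $W\pm H$ one variable at a time, and subtract as in (2.1). With (5.3), this gives
$$|(\omega_{j,A}-\omega_{j,B})(H)|\lesssim\eta\,\omega_{j,A}(W)\lesssim\tau\eta\,\mu_A(\phi).$$
Summing over the $J\lesssim1$ indices proves (5.4). $\blacksquare$

Start from Proposition 4 with $\delta=e^{-(\log\ell)^2}$, and apply Proposition 6 until $\delta\le\beta^2$. This takes $O(\log\ell)$ steps. Throughout, $N\le n4^{O(\log\ell)}\le n^2$, so (H) holds at each application. We obtain
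$$\text{a }(\beta^2,L,n^2)\text{-weighting with }1\le L\le\exp(C(\log\ell)^2).\tag{5.6}$$

## 6. Removing the additive error: proof of Theorem 3

Apply Proposition 5 to (5.6). Let $u_{j,A}$ now denote the envelope of the functionals $v_A$ from part (c) on $\mathcal C_{r_j/4}$. On this cone,
$$u_{j,A}(g)\ge\beta\|g\|_A,\qquad|u_{j,A}(g)-\mu_A(g)|\le n^C\beta\|g\|_A,\qquad\left|\log\frac{u_{j,A}(g)}{u_{j,B}(g)}\right|\lesssim\frac{L\varepsilon}{r_j}.\tag{6.1}$$
Fix $\phi\in\mathcal C_1$. An error of size $n^C\beta\|\phi\|_A$ is negligible compared with $\mu_A(\phi)\ge\|\phi\|_A/(2n^2)$.

**Step 1: a chain on clusters.** Call a sequence $\pi=(\pi_j)_{j\ge1}$ of partitions of $A$ *admissible* if the blocks of $\pi_j$ have diameter at most $r_j$ and mutual distances at least $r_j/(2n)$. Put $\pi_0=\{A\}$. For $T\in\pi_j$, let
$$\psi_{j,T}(x)=\frac{e^{-d(x,T)/r_j}}{\sum_{T'\in\pi_j}e^{-d(x,T')/r_j}}.$$
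For $S\in\pi_{j-1}$ and $T\in\pi_j$, let
$$P_j(S,T)=\frac{u_{j,A}(\psi_{j-1,S}\psi_{j,T})}{\sum_{T'\in\pi_j}u_{j,A}(\psi_{j-1,S}\psi_{j,T'})}.$$

Consider the Markov chain $(S_j)$ with these transitions and total mass $q_0=u_{1,A}(1)$. Write $\mathbb E$ for integration against its path measure. Let $q_j$ be the distribution of $S_j$, and $p_j$ that of $(S_{j-1},S_j)$. We compare them with
$$\bar q_j(T)=\mu_A(\psi_{j,T}),\qquad\bar p_j(S,T)=\mu_A(\psi_{j-1,S}\psi_{j,T}).$$
The marginals of $\bar p_j$ are $\bar q_{j-1}$ and $\bar q_j$.

For $j\ge2$, call $(S,T)$ *far* if $d(S,T)\ge\ell^3r_{j-1}$. We have $\|\psi_{j-1,S}\psi_{j,T}\|_A\le e^{-d(S,T)/r_{j-1}}$, and the denominator of $P_j$ is at least $\beta/n$. So $P_j$, $p_j$ and $\bar p_j$ are all at most $n^C\beta^{-1}e^{-d(S,T)/r_{j-1}}$. Summing over the pairs of points that realize the distances $d(S,T)$ gives
$$\sum_{j\ge2}\ \sum_{(S,T)\text{ far}}(P_j+p_j+\bar p_j)(S,T)\,\frac{d(S,T)}{r_{j-1}}\le n^C\beta^{-1}e^{-\ell^3}\le\beta.\tag{6.2}$$

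For large $j$ the blocks are singletons and every change of state is far. So the chain stabilizes at a point of $A$. Let $\nu_A^\pi$ be the distribution of that point, with total mass $q_0$.

We claim that, for all $j$,
$$\|p_j-\bar p_j\|_1\le n^C\beta,\qquad\text{and hence}\qquad\|\nu_A^\pi-\mu_A\|_1\le n^C\beta.\tag{6.3}$$
Indeed, $|q_0-\bar q_0|\le n^C\beta$, and
$$\|q_j-\bar q_j\|_1\le\|p_j-\bar p_j\|_1\le\|q_{j-1}-\bar q_{j-1}\|_1+e_j,$$
where $e_j=\sum_{S,T}|\bar q_{j-1}(S)P_j(S,T)-\bar p_j(S,T)|$. By (6.1),
$$e_j\le2\sum_{S,T}|(u_{j,A}-\mu_A)(\psi_{j-1,S}\psi_{j,T})|\le n^C\beta.$$

For all but $\lesssim n^2$ indices $j\ge2$, no distance in $A$ lies in $[r_j/(2n),\ell^3r_{j-1}]$. For these indices $\pi_{j-1}=\pi_j$, and all off-diagonal pairs are far. The two matrices compared in $e_j$ have equal row sums, so $e_j$ is at most twice the sum of their off-diagonal entries. By (6.2), these $e_j$ sum to at most $n^C\beta$. This proves (6.3).

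In particular, $\frac12\mu_A(\phi)\le\nu_A^\pi(\phi)\le2\mu_A(\phi)$.

**Step 2: changing the partitions.** Fix a point $x_S\in S$ for each nonempty $S\subset A$. Put
$$F_j=\sum_Tq_j(T)\phi(x_T),\qquad\bar F_j=\sum_T\bar q_j(T)\phi(x_T).$$
Then $F_j\to\nu_A^\pi(\phi)$ and $\bar F_j\to\mu_A(\phi)$. Also
$$F_j-F_{j-1}=\sum_{S,T}p_j(S,T)(\phi(x_T)-\phi(x_S)),$$
and the same identity holds with bars. For $j\ge2$, $|\phi(x_T)-\phi(x_S)|\le(d(S,T)+2r_{j-1})\|\phi\|_A$. For $j=1$ use the bound $\|\phi\|_A$. Treating far pairs by (6.2) and the others by (6.3), we get
$$|F_j-F_{j-1}|\le n^Cr_j\|\phi\|_A,\qquad|(F_j-\bar F_j)-(F_{j-1}-\bar F_{j-1})|\le n^C\beta r_j\|\phi\|_A.\tag{6.4}$$

If two admissible sequences $\pi,\pi'$ agree at all indices less than $j$, they have the same $F_{j-1}-\bar F_{j-1}$. Summing the second inequality from $j$ onward gives
$$|\nu_A^\pi(\phi)-\nu_A^{\pi'}(\phi)|\le n^C\beta r_j\|\phi\|_A.\tag{6.5}$$

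**Step 3: moving the points.** Let $A(t)$ be a regular motion. Suppose a fixed sequence $\pi$ of partitions of the labels is admissible at all times. We claim that $\log\nu^\pi_{A(t)}(\phi)$ has Lipschitz constant $\lesssim L$.

Choose the representatives $x_S$ by label, and put $Y_j=x_{S_j}$. Take $J$ so large that, at all times, $\pi_J$ consists of singletons and $\|q_J-\mu_{A(t)}\|_1\le n^C\beta$.

Each $\log\psi_{j,T}(x)$ is $2/r_j$-Lipschitz in $t$, uniformly in $x$. By (6.1), $\log P_j$ has Lipschitz constant $\lesssim L/r_j$, and $\log q_0$ has Lipschitz constant $\lesssim L$.

Differentiate the finite sum $F_J=\mathbb E\phi(Y_J)$. Differentiating $P_{j+1}$ contributes $\mathbb E[\phi(Y_J)(\log P_{j+1})']$. The rows of $P_{j+1}'$ sum to zero, so we may subtract $\phi(Y_j)$ from $\phi(Y_J)$ in this expression. Thus, for almost every $t$,
$$|F_J'|\lesssim L\,\mathbb E\left[\phi(Y_J)+\sum_{j=1}^{J-1}\frac{|\phi(Y_J)-\phi(Y_j)|}{r_j}\right].\tag{6.6}$$
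Put $D_j=d(Y_j,Y_J)$ and split the sum into two parts.

If $D_j\le r_{j-1}$, the summand is at most $2\phi(Y_J)D_j/r_j$. Fix $i\ge0$. Summands of this kind with $r_{i+1}<D_j\le r_i$ have $j\le i+1$, so their total is at most $4b\,\phi(Y_J)$. They occur only if $i=0$ or $i$ is active for $Y_J$. This part is therefore $\lesssim(1+a(Y_J))\phi(Y_J)$.

For the other part, let $\Sigma_j$ be the sum of $d(S_{i-1},S_i)$ over the far steps with $i>j$. Always
$$D_j\le\Sigma_j+2(\ell^3+2)r_j\le\Sigma_j+r_{j-1}/2.$$
So $D_j>r_{j-1}$ implies $D_j\le2\Sigma_j$. By (6.2), $\mathbb E\sum_j\Sigma_j/r_j\le2\beta$. This part therefore has integral at most $4\beta\|\phi\|_{A(t)}$.

Proposition 5(d) now gives $|F_J'|\lesssim L\mu_{A(t)}(\phi)\le2LF_J$. Letting $J\to\infty$ proves the claim.

**Step 4: averaging.** For $\theta\in[\frac12,1]$, let $\pi_j(A,\theta)$ be the partition into components of the graph joining points of $A$ at distance at most $\theta r_j/n$. This sequence is admissible. Define
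$$\nu_A=2\int_{1/2}^1\nu_A^{\pi(A,\theta)}\,d\theta.$$
It satisfies (W1) with $4n^2\le n^3$.

The function $A\mapsto\nu_A(\phi)$ is continuous. To see this, fix $A$, $J$, and a $\theta$ for which no distance in $A$ equals any $\theta r_j/n$. As $B\to A$, the blocks of $B$ at levels at most $J$ eventually correspond to those of $A$ and converge to them. By (6.1), $q_J$ converges too. By (6.4),
$$\limsup_{B\to A}|\nu_B^{\pi(B,\theta)}(\phi)-\nu_A^{\pi(A,\theta)}(\phi)|\le n^Cr_J\|\phi\|_A.$$
Let $J\to\infty$ and apply dominated convergence.

Finally, consider a regular motion of duration $h$. The partition $\pi_j$ changes only when some pairwise distance $D(t)$ equals $\theta r_j/n$. Each $D$ is positive, convex and $2$-Lipschitz, so for almost every $\theta$ there are finitely many changes in total. The intervals $[r_j/(2n),r_j/n]$ are disjoint, so a change of variables gives
$$\int_{1/2}^1\sum_jr_j\,\#\{t:D(t)=\theta r_j/n\}\,d\theta\le n\int|D'|\le2nh.$$

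At a time of change, the sequences on both sides are admissible, because admissibility is a closed condition. Use (6.5) at these times and Step 3 between them. After averaging in $\theta$, the change of $\nu_{A(t)}(\phi)$ is at most
$$(\ell^CL+n^C\beta)\,h\,\max_t\nu_{A(t)}(\phi).$$
Applying this on short subintervals shows that $\log\nu_{A(t)}(\phi)$ has Lipschitz constant $\lesssim L$. By (M1) and (5.6), Theorem 3 follows. $\blacksquare$

## 7. Proof of Theorem 1

Dilate the weighting of Theorem 3 by $\sigma$, and still call it $\nu$. It satisfies (W1) on $\mathcal C_\sigma$, and $\Delta_\sigma(\nu_A,\nu_B)\le\varepsilon$. Put
$$T=2\sigma,\qquad R=\ell^2T\le n,\qquad K=k+R^2,\qquad\psi_y(x)=\frac{e^{-d(x,y)/T}}{\int e^{-d(x,z)/T}\,d\nu_A(z)}.$$
Then $\int\psi_y(x)\,d\nu_A(y)=1$. The function $\psi_y(x)$ belongs to $\mathcal C_1$ in $x$ and to $\mathcal C_T$ in $y$. We construct a $CK$-Lipschitz retraction.

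### Centers of clusters

Assume first that $A$ is partitioned into at most $k$ *cells* of diameter at most $2$. Let $\chi(s)=\min(1,(s-2)_+)$, with $\chi(\infty)=1$. For nonempty $S\subset A$, define
$$f_S(y)=\max_{P\subset S}\sum_{x\in P}\chi\big(d(x,P\setminus\{x\})\big)^2\psi_y(x),$$
$$M_S=\int f_S\,d\nu_A,\qquad z_S=\frac1{M_S}\int y\,f_S(y)\,d\nu_A(y)\in\operatorname{conv}A.$$
The function $f_S$ increases with $S$. Its value is unchanged if points are listed with repetitions, since deleting a repeated point from $P$ never decreases the sum. We may therefore regard $S$ as a set of labels during any motion.

Let $V_S(y)$ be the sum of $\max_{x\in I\cap S}\psi_y(x)$ over the cells $I$ that meet $S$. The nonzero terms for a given $P$ come from different cells, so $f_S\le V_S$. Both functions belong to $\mathcal C_T$, and
$$1\le M_S\le\int V_S\,d\nu_A\le e^2k.$$
Since $\psi_y(x)\le n^3e^{-d(x,y)/T}$ for $x\in A$, and $\nu_A$ has mass at most $n^3$,
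$$\int_{d(y,S)>R}d(y,S)^2\,V_S(y)\,d\nu_A(y)\le1/n.\tag{7.1}$$

Call $S$ *connected* if any two of its points are joined by a chain in $S$ with steps at most $4$. In that case $\operatorname{diam}S\le7M_S$. Indeed, the distance from an endpoint of a diameter takes a value in $[7i,7i+4]$ for each integer $0\le i\le\operatorname{diam}S/7$. The corresponding points form a set $P$ with all distances at least $3$, so $M_S\ge|P|$.

Using (7.1), for connected $S\subset U$, $x\in S$ and $y\in X$ we get
$$\|z_S-x\|\le7M_S+2R,\qquad\|y-z_S\|\le d(y,U)+14M_U+2R.\tag{7.2}$$

*Enlarging a cluster.* Put $\Psi(S)=14M_S+3R\log M_S+|S|/n$, so $0\le\Psi\le CK$. For connected $S\subsetneq U$,
$$z_U-z_S=M_U^{-1}\int(y-z_S)(f_U-f_S)\,d\nu_A.$$
By (7.1) and (7.2),
$$\|z_U-z_S\|\le(14M_U+3R)\frac{M_U-M_S}{M_U}+\frac1n\le\Psi(U)-\Psi(S).\tag{7.3}$$

*Moving the points.* Move each point of $A$ by at most $h\le1/n$, and mark the new quantities by primes. Let $S$ be connected before the move, and drop the subscript $S$. We claim that
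$$\|z'-z\|\le CKh.\tag{7.4}$$

Each value of $\chi$ changes by at most $2h$, and each value of $\psi$ changes by a factor $e^{O(h)}$. For fixed $P$, Cauchy–Schwarz gives $\sum_P\chi\psi\le\sqrt{fV}$. Each $\psi_y(x)$ with $x\in S$ is at most $f(y)$. Hence
$$|f'-f|\le Ch\sqrt{fV}+Cnh^2f\le Ch\sqrt{fV}.$$
In particular, $M'\ge e^{-h}M-Ch\sqrt{Mk}\ge M/2$. Now
$$M'(z'-z)=\int(y-z)(f'-f)\,d\nu'+\int(y-z)f\,d(\nu'-\nu).$$

Let $W=(\|y-z\|+T)\sqrt{fV}$, which belongs to $\mathcal C_\sigma$. The first integral has norm at most $Ch\,\nu(W)$. For a functional $\xi$ of norm one, the functions $(2\|y-z\|+3T\pm\xi(y-z))f$ belong to $\mathcal C_\sigma$. So (2.1) gives the same bound for the second integral.

By Cauchy–Schwarz, (7.1) and (7.2), $\nu(W)\le C\sqrt{Mk}\,(M+R)$. Therefore
$$\|z'-z\|\le Ch\big(\sqrt{Mk}+R\sqrt k\big)\le Ch(k+R^2),$$
which is (7.4).

### Collapsing at one scale

Let $S_s(x)$ be the component of $x$ in the graph joining points of $A$ at distance at most $s$. Define
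$$\Phi_A(x)=\int_2^3z_{S_s(x)}\,ds.$$
Then $\Phi_A(x)=\Phi_A(\tilde x)$ whenever $d(x,\tilde x)\le2$. By (7.2), $\|\Phi_A(x)-x\|\le CK$.

After a move of size $h\le1/n$, the label sets satisfy $S_{s-2h}\subset S_s'\subset S_{s+2h}$. All of them are connected before the move. By (7.3) and (7.4),
$$\|z'_{S_s'}-z_{S_s}\|\le CKh+2\big(\Psi(S_{s+2h})-\Psi(S_{s-2h})\big).$$
The integral of the last term over $[2,3]$ is at most $8h\max\Psi$. Thus $\Phi_{A(t)}(x(t))$ is $CK$-Lipschitz along every motion during which the assumption on cells holds.

### Combining the scales

Let $\rho(A)$ be the distance from $A$ to $X(k)$. It is $1$-Lipschitz and vanishes exactly on $X(k)$. For $i\in\mathbb Z$ with $\rho(A)<2^i$, the set $2^{-i}A$ satisfies the assumption on cells. Put
$$\Phi_A^i(x)=2^i\Phi_{2^{-i}A}(2^{-i}x).$$
Let $(\theta_i)$ be the piecewise linear partition of unity on $(0,\infty)$ with $\theta_i(2^{i-2})=1$ and support $[2^{i-3},2^{i-1}]$. Define
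$$G_A(x)=x+\sum_i\theta_i(\rho(A))\big(\Phi_A^i(x)-x\big),\qquad\mathcal R(A)=G_A(A),$$
with $G_A(x)=x$ when $\rho(A)=0$. Then $\mathcal R(A)\subset\operatorname{conv}A$.

If $\rho(A)>0$, then $A$ is covered by $k$ sets of diameter at most $4\rho(A)$. Every $\Phi_A^i$ occurring in the sum is constant on each of them. So $\mathcal R$ is a retraction onto $X(k)$.

At most two terms of the sum are nonzero. We have $\operatorname{Lip}\theta_i\le C2^{-i}$ and $\|\Phi_A^i(x)-x\|\le CK2^i$. Hence $G_{A(t)}(x(t))$ is $CK$-Lipschitz on any time interval where $\rho>0$. If an interval contains a zero of $\rho$, the same estimate for its endpoints follows from $\|G_A(x)-x\|\le CK\rho(A)$.

Any two sets are joined by two motions of duration $\varepsilon$. Therefore
$$\operatorname{Lip}\mathcal R\le CK=C(k+4\ell^4\sigma^2).$$
This proves Theorem 1. $\blacksquare$

## 8. Proof of Theorem 2

Now $n\ge2$ is arbitrary. Let $A=\{x_1,\dots,x_n\}$ have minimum separation $s=s(A)>0$. For a nonempty set $S$ of labels, let $\bar x_S$ be the mean of its points. Put
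$$\tau(S)=\frac2{|S|}\max_{\emptyset\ne I\subsetneq S}\|\bar x_I-\bar x_{S\setminus I}\|,$$
with $\tau=0$ on singletons. This is modeled on the fusion time in scalar convex clustering.

**Lemma 7.** If $S\cap S'\neq\emptyset$, then $\tau(S\cup S')\le\max(\tau(S),\tau(S'))$.

*Proof.* Let $t$ be the right side and $U=S\cup S'$. By applying functionals of norm one, we may assume the $x_i$ are real. The inequality $\tau(U)\le t$ says that $U$ maximizes $\bar x_I+t|I|/2$ over nonempty $I\subset U$.

Let $\lambda$ be the maximum, and let $I$ be a maximizer of largest size. The function
$$G(J)=\sum_{i\in J}(x_i-\lambda)+t|J|^2/2$$
is nonpositive on subsets of $U$ and vanishes at $I$.

If $I\ne U$, then $I$ splits one of the two sets, say $S$, into nonempty parts $P=S\cap I$ and $Q=S\setminus I$. The inequalities $G(I\cup Q)<G(I)$ and $G(I\setminus P)\le G(I)$ give
$$\bar x_Q+t|Q|/2<\lambda-t|I|\le\bar x_P-t|P|/2.$$
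This contradicts $\tau(S)\le t$. $\blacksquare$

By the lemma, for each $t\ge0$ the maximal sets with $\tau\le t$ partition the labels. Let $S_t(i)$ be the one containing $i$, and define
$$y_i=\int_s^\infty\bar x_{S_t(i)}\,\frac{s\,dt}{t^2},\qquad\mathcal R(A)=\{y_1,\dots,y_n\}\subset\operatorname{conv}A.$$
Since $\tau(\{i,j\})=\|x_i-x_j\|$, a closest pair has $y_i=y_j$. For $A\in X(n-1)$ put $\mathcal R(A)=A$ and $s(A)=0$.

Let $\{i\}=U_0\subsetneq\dots\subsetneq U_p$ be the successive values of $S_t(i)$, and put $m_j=|U_j|$. The set $U_j$ first appears at time $\tau_j=\tau(U_j)$. Hence
$$y_i=x_i+\sum_{j=1}^p\min(1,s/\tau_j)\,(\bar x_{U_j}-\bar x_{U_{j-1}}).\tag{8.1}$$
By the definition of $\tau$, we have $\|\bar x_{U_j}-\bar x_{U_{j-1}}\|\le(m_j-m_{j-1})\tau_j/2$. In particular,
$$\|y_i-x_i\|\le(n-1)s/2.\tag{8.2}$$

Along a regular motion, $s$ is $2$-Lipschitz and $\tau(S)$ is $4/|S|$-Lipschitz. A set $S$ is a block exactly for $\tau(S)\le t<\min_{S'\supsetneq S}\tau(S')$, so $y_i$ is Lipschitz along the motion.

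There are finitely many possible chains $(U_j)$. Almost everywhere, we may therefore differentiate (8.1) with the current chain held fixed. The terms containing velocities of the points form a convex combination. The derivative of $\min(1,s/\tau_j)$ has absolute value at most $(2+4/m_j)/\tau_j$. Since $m_j\ge2$,
$$\|y_i'\|\le1+\sum_{j=1}^p\Big(1+\frac2{m_j}\Big)(m_j-m_{j-1})\le2n-1.\tag{8.3}$$

Finally, let $\varepsilon=d_H(A,B)$. If $s(A),s(B)\le2\varepsilon$, then (8.2) gives $d_H(\mathcal R(A),\mathcal R(B))\le(2n-1)\varepsilon$. Otherwise, say $s(A)>2\varepsilon$. Then there is a bijection $A\to B$ moving points by at most $\varepsilon$. Linear interpolation is a regular motion of duration $\varepsilon$, and (8.3) gives the same bound. $\blacksquare$
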